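\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hj}{\widehat{j}_n}
\newcommand{\js}{j_n^{*}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\oP}{\overline{\Phi}}
\newcommand{\E}{\mathrm{E}}

\begin{document}
\begin{center}
\textbf{\large Coverage of Bayes Lepski Credible Bands:\\
a Counterexample and a Short Proof of the Corrected Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
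The main theorem of Yoo and van der Vaart (2017) asserts that, under three
conditions, a volume-of-tube credible band whose dimension is chosen by
Lepski's method has asymptotic coverage at least its nominal level. We show
that this is false as stated: in a B-spline example all its hypotheses hold and
the worst-case coverage tends to zero. We then give a short proof of two
corrected forms, after replacing one standing condition on the basis by a
column sum bound that B-splines satisfy. Under the three original conditions,
the coverage tends to one once the radius is multiplied by any constant larger
than one. The unmodified band has the asserted coverage if the exponent $-1/2$
in the third condition is changed to $+1/2$, and no smaller exponent suffices.
The proof rests on the observation that the third condition makes the selected
dimension asymptotically nonrandom.
\end{abstract}

\textbf{Keywords:} Bayes Lepski, credible bands, frequentist coverage,
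upcrossings, Anderson's inequality, B-splines.\vspace{5pt}

\textbf{MSC2010 classifications:} Primary 62G15; secondary 62G08, 62C10

\section{Introduction}
A credible band is also a confidence band only if the bias of its center is
small enough. This is hard to guarantee when the amount of smoothing is chosen
from the data. We study the question in the regression model
\begin{align}\label{eq:model}
Y_i=f(X_i)+\varepsilon_i,\qquad i=1,\dotsc,n,
\end{align}
with fixed design points in $[0,1]$ and independent $\mathrm{N}(0,\sigma^2)$
errors of unknown variance.

Several remedies for the bias are known. Self-similarity assumptions allow it
to be bounded or undersmoothed \cite{GN,Bull,CCK}, and credible sets are often
inflated by a constant \cite{SVZ,YG}. The tube formula of Hotelling \cite{Hot}
and Naiman \cite{Nai} gives explicit critical values, and was compared with
Bayesian spline bands in \cite{KKC}. Yoo and van der Vaart \cite{YV} combine
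this formula with a Gaussian series prior and a version of Lepski's rule
\cite{Lep}. Their main result, \cite[Theorem 4.2]{YV}, states that the
resulting band has nominal coverage without inflation.

That statement cannot be proved in its printed form. Theorem \ref{th:counter}
below is a counterexample, and we are not aware of an earlier one. Theorem
\ref{th:cover} gives what does hold: the printed conditions suffice for a band
wider by a factor $1+o(1)$, and the printed conclusion holds after one exponent
is corrected. For power-law approximation rates with the usual scaling of the
basis, the printed statement is true, but only because its hypotheses then
exclude the range of adaptation (Corollary \ref{cor:power}). Our positive
results use one standing assumption, (A4), that is not listed in \cite{YV}.
Remark \ref{rem:A4} explains why their bias estimate needs it too.

The proof has three steps. A union bound controls all candidate dimensions at
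once. The bias condition then forces Lepski's rule to pick one deterministic
dimension. At that dimension, a single Gaussian tail bound gives the coverage.
We use no lemma of \cite{YV}, and we avoid the Hanson--Wright and Borell
inequalities, Bernstein's approximation theorem, the volume of tubes, and the
comparison of two arc lengths. One hypothesis of \cite{YV} becomes unnecessary.

The individual tools are not new. The tail bound comes from Rice's upcrossing
argument, as used in \cite{Dav,JS}. Comparing posterior and sampling
covariances by Anderson's inequality is a standard device. The decay of
inverses of band matrices is classical \cite{DMS}, and our treatment of the
bias follows the pattern of \cite{YG,YV}. The closest earlier result to our
corrected condition is the undersmoothing corollary in \cite[Section 3]{CCK},
which asks for a standardized bias of order $o(1/\sqrt{\log n})$ in density
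estimation.

Section \ref{sec:not} collects notation and quoted facts. Section
\ref{sec:lepski} describes the procedure, and Section \ref{sec:band} states the
coverage theorem. Section \ref{sec:spline} contains the counterexample. Proofs
are in Section \ref{sec:proof}, and a matrix lemma is in the Appendix.

\section{Notations and Definitions}\label{sec:not}
We write $u\lesssim v$ if $u\leq Cv$ for all large $n$, with $C$ independent of
$n$, the dimension $J$, the point $x$, the true function $f_0$ and the
threshold $\tau$. We write $u\asymp v$ if also $v\lesssim u$. The Euclidean
norm is $\|\cdot\|$. A matrix $H$ is $m$-banded if $H_{kl}=0$ for $|k-l|>m$.
The standard normal tail $\oP$ satisfies $2\oP(t)\leq e^{-t^2/2}$ for $t\geq0$
and $\oP(t)\gtrsim t^{-1}e^{-t^2/2}$ for $t\geq1$.

We quote three classical facts. The last is used only in the counterexample.
\begin{enumerate}
\item[(F1)] \cite[Lemma 1]{LM} For $t>0$, each of the events
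$\chi_d^2\leq d-2\sqrt{dt}$ and $\chi_d^2\geq(\sqrt d+\sqrt{2t})^2$ has
probability at most $e^{-t}$.
\item[(F2)] \cite{And} If $U,V$ are centered Gaussian vectors and
$\mathrm{Cov}(V)-\mathrm{Cov}(U)$ is nonnegative definite, then
$P(U\in D)\geq P(V\in D)$ for every closed convex set $D=-D$.
\item[(F3)] \cite{Sle} If $Z,Z'$ are centered Gaussian vectors with unit
variances and $\E Z_\mu Z_\nu\leq\E Z'_\mu Z'_\nu$ for all $\mu,\nu$, then
$P(\max_\nu Z_\nu\leq t)\leq P(\max_\nu Z'_\nu\leq t)$ for all $t$.
\end{enumerate}

\section{The Bayes Lepski's method}\label{sec:lepski}
We recall the setting of \cite{YV}. The candidate dimensions form the set
$\cJ=[j_{\min},j_{\max}]\cap\mathbb{N}$, where
\begin{align*}
j_{\min}=(n/\log n)^{1/(2\upsilon+1)},\qquad j_{\max}=o(n/\log n).
\end{align*}
In \cite{YV}, $\upsilon$ is the degree of the polynomials reproduced by the
basis. Our proofs work for any fixed $\upsilon>0$. Note that
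$\log J\asymp\log n$ on $\cJ$.

For each $J$ there is a basis $a_J(x)=(a_1(x),\dotsc,a_J(x))^T$, with design
matrix $A=(a_k(X_i))_{i,k}$ and $l_J=\sup_x\|a_J(x)\|_1$. The prior is
$f=a_J^T\theta$ with $\theta\sim\mathrm{N}(\eta,\sigma^2\Omega)$. Under $P_0$,
model \eqref{eq:model} holds with $\sigma=\sigma_0$ and $f=f_0$, where $f_0$
belongs to a ball $\cG=\{g:\|g\|_{\cG}\leq R\}$. We assume throughout that the
following hold for $J\in\cJ$, with $m$ fixed.
\begin{enumerate}
\item[(A1)] The map $a_J$ is continuously differentiable, each $a_J(x)$ has
between $1$ and $m$ nonzero coordinates, and $l_J$ is nondecreasing in $J$.
\item[(A2)] The matrices $A^TA$ and $\Omega^{-1}$ are $m$-banded, with
eigenvalues $\asymp\lambda_J$ and $\asymp1$ respectively, and
$\|\eta\|_\infty\lesssim1$. Here $\lambda_J$ is nonincreasing in $J$ and
$\min_{J\in\cJ}\lambda_J\to\infty$.
\item[(A3)] For $f_0\in\cG$ there is $\theta_0$ with
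$\|\theta_0\|_\infty\lesssim1$ and
$\|f_0-a_J^T\theta_0\|_\infty\lesssim\|f_0\|_{\cG}h(J)$, where $h$ is
nonincreasing and $h(j_{\min})\to0$.
\item[(A4)] $l_J\max_k\sum_{i=1}^n|a_k(X_i)|\lesssim\lambda_J$.
\end{enumerate}

\begin{remark}\label{rem:A4}\rm
Assumptions (A1)--(A3) are stated or used in \cite[Sections 3, 4 and 8]{YV}.
Assumption (A4) replaces their condition $\lambda_J\geq l_J^2$, and enters only
the bias bound \eqref{eq:bias}, which is their Lemma 9.1. The proof of that
lemma uses the row sums of $A$ at a step that requires the column sums, and
(A4) is the bound that repairs the step. It is automatic for B-splines. These
are nonnegative and sum to one, so $l_J=1$ and
$\sum_ia_k(X_i)=\sum_l(A^TA)_{kl}\lesssim\lambda_J$.
\end{remark}

Put $M=(A^TA+\Omega^{-1})^{-1}$, whose eigenvalues are $\asymp1/\lambda_J$, and
\begin{align*}
\tf_J(x)&=a_J(x)^TM(A^TY+\Omega^{-1}\eta),\\
s_J(x)&=\{a_J(x)^TMa_J(x)\}^{1/2}\asymp\|a_J(x)\|/\sqrt{\lambda_J},\\
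\hs_J^2&=n^{-1}(Y-A\eta)^T(I+A\Omega A^T)^{-1}(Y-A\eta).
\end{align*}
Given $J$, the empirical Bayes posterior of $f(x)$ has mean $\tf_J(x)$ and
standard deviation $\hs_Js_J(x)$. The quantity
$\rho_J=l_J\sqrt{\log J/\lambda_J}$ is nondecreasing in $J$. The selected
dimension and its deterministic counterpart are
\begin{align*}
\hj&=\min\{j\in\cJ:\|\tf_j-\tf_i\|_\infty\leq\tau\hs_i\rho_i
\text{ for all }i\in\cJ,\ i>j\},\\
\js&=\min\{j\in\cJ:\|f_0\|_{\cG}h(j)\leq\rho_j\}.
\end{align*}
As in \cite{YV}, the second set is assumed to be nonempty.

\subsection{Preliminary: one event for all dimensions}
Let $\zeta_J=MA^T\varepsilon$ and $B_J=\E_0\tf_J-f_0$. Then
\begin{align}\label{eq:split}
\tf_J-f_0=B_J+a_J^T\zeta_J,\qquad
\mathrm{Cov}_0(\zeta_J)=\sigma_0^2(M-M\Omega^{-1}M)\leq\sigma_0^2M.
\end{align}

\begin{proposition}\label{prop:event}
For $f_0\in\cG$ and $J\in\cJ$,
\begin{align}\label{eq:bias}
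\|B_J\|_\infty\lesssim l_J/\lambda_J+\|f_0\|_{\cG}h(J).
\end{align}
Moreover, there are constants $K,\tau_0$ and a sequence
$\delta_n=o(1/\log n)$ with the following property. For large $n$ and each
$f_0\in\cG$, there is an event $\cE_n$ with $P_0(\cE_n)\geq1-3/n$ on which, for
all $J\in\cJ$,
\begin{enumerate}
\item[(a)] $\|\zeta_J\|_\infty\leq K\sqrt{\log n/\lambda_J}$;
\item[(b)] $1-\delta_n\leq\hs_J/\sigma_0\leq1+K\{\sqrt{J/n}+h(J)\}$;
\item[(c)] $\|\tf_J-f_0\|_\infty\leq K\{\rho_J+\|f_0\|_{\cG}h(J)\}$;
\item[(d)] if $\tau\geq\tau_0$ and
$\|f_0\|_{\cG}h(J)\leq(\tau/\tau_0)\rho_J$, then $\hj\leq J$. In particular,
$\hj\leq\js$.
\end{enumerate}
\end{proposition}

From now on $\tau\geq\tau_0$ is fixed. The contraction theorem
\cite[Theorem 3.4]{YV} is a by-product.

\begin{corollary}\label{cor:rate}
Let $\Pi(\cdot|Y)$ be the empirical Bayes posterior at $J=\hj$. There is a
constant $\xi$ such that, for large $n$,
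$\sup_{f_0\in\cG}\E_0\Pi(\|f-f_0\|_\infty>\xi\rho_{\js}|Y)\leq4/n$.
\end{corollary}

\section{Adaptive credible bands}\label{sec:band}
\subsection{Tail probabilities through upcrossings}
The geometry is needed only through the following known inequality, for which
we include a direct proof.

\begin{lemma}\label{lem:tail}
Let $\beta$ be a continuously differentiable curve from $[0,1]$ to the unit
sphere of $\mathbb{R}^J$, of length $|\beta|=\int_0^1\|\beta'(x)\|dx$. For
$\xi\sim\mathrm{N}(0,I)$ and $t\geq0$,
\begin{align*}
P\Big(\sup_x|\beta(x)^T\xi|>t\Big)\leq\frac{|\beta|}{\pi}e^{-t^2/2}+2\oP(t).
\end{align*}
\end{lemma}

\subsection{Coverage of variable width bands}
Fix $\gamma\in(0,1)$ and let $\beta_J=M^{1/2}a_J/s_J$. Let $w_J>0$ solve
$|\beta_J|\pi^{-1}e^{-w_J^2/2}+2\oP(w_J)=\gamma$. Then
\begin{align}\label{eq:w}
\frac{|\beta_J|}{\pi\gamma}\leq e^{w_J^2/2}\leq\frac{|\beta_J|+\pi}{\pi\gamma}.
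\end{align}
For $L\geq1$ define
\begin{align*}
\cC_n(L)=\big\{f:|f(x)-\tf_{\hj}(x)|\leq Lw_{\hj}\hs_{\hj}s_{\hj}(x)
\text{ for all }x\in[0,1]\big\}.
\end{align*}
The band of \cite{YV} is $\cC_n(1)$. By \eqref{eq:bias}, the standardized bias
satisfies
\begin{align}\label{eq:b}
\sup_x\frac{|B_J(x)|}{s_J(x)}\lesssim
b_J:=\frac{l_J\lambda_J^{-1/2}+\lambda_J^{1/2}h(J)}{\inf_x\|a_J(x)\|}.
\end{align}
Given a set $\cF$ of functions and a constant $\kappa\geq1$, consider the
following conditions.
\begin{enumerate}
\item[(C1)] $\inf_{f_0\in\cG\cap\cF}P_0(\hj\geq\js/\kappa)\to1$.
\item[(C2)] $|\beta_J|\gtrsim J$ for $J\in\cJ$.
\item[(C3$_p$)] For every $\epsilon>0$,
$\sup_{f_0\in\cG\cap\cF}
P_0\big((\log\hj)^pb_{\hj}>\epsilon,\ \js/\kappa\leq\hj\leq\js\big)\to0$.
\end{enumerate}
The hypotheses of \cite[Theorem 4.2]{YV} are (C1), (C2), (C3$_{-1/2}$) and
$|\beta_{0,J}|\leq|\beta_J|$, where $\beta_{0,J}$ is defined like $\beta_J$
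with $MA^TAM$ in place of $M$. We read their $o_{P_0}(1)$ uniformly in $f_0$,
because the conclusion is uniform. That conclusion is
\begin{align}\label{eq:claim}
\inf_{f_0\in\cG\cap\cF}P_0\big(f_0\in\cC_n(1)\big)\geq1-\gamma+o(1).
\end{align}

The next lemma removes the randomness of $\hj$ from the problem.

\begin{lemma}\label{lem:pin}
Assume (C1) and (C3$_p$) for some $p\geq-1/2$. Then, uniformly over
$f_0\in\cG\cap\cF$,
\begin{align*}
P_0(\hj=\js)\to1,\qquad(\log\js)^pb_{\js}\to0,\qquad h(\js)/\rho_{\js}\to0.
\end{align*}
\end{lemma}

\begin{theorem}[Coverage]\label{th:cover}
Assume (C1) and (C2).
\begin{enumerate}
\item[(i)] If (C3$_{-1/2}$) holds, then
$\inf_{f_0\in\cG\cap\cF}P_0(f_0\in\cC_n(L))\to1$ for every $L>1$. Hence the
same is true for $L=L_n$ decreasing to $1$ slowly enough.
\item[(ii)] If (C3$_{1/2}$) holds, then \eqref{eq:claim} holds.
\end{enumerate}
\end{theorem}

Neither part requires $|\beta_{0,J}|\leq|\beta_J|$.

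\begin{remark}\rm
The proof in \cite{YV} replaces a threshold $w_J(1+o(1))$ by $w_J$. This is not
allowed, because $w_J\to\infty$ and a shift of size $b$ multiplies the tail
bound by about $e^{w_Jb}$. What is needed is $w_Jb\to0$ rather than
$b/w_J\to0$, which accounts for the change of exponent. That proof also applies
an unconditional tail bound conditionally on $\hj=j$. Lemma \ref{lem:pin} makes
conditioning unnecessary.
\end{remark}

\section{Application: B-spline bases}\label{sec:spline}
Divide $[0,1]$ into $N=J-2$ equal cells. For $x=(k-1+u)/N$ with $u\in[0,1]$,
let the coordinates $k,k+1,k+2$ of $a_J(x)$ be
\begin{align*}
v(u)=\tfrac12\big((1-u)^2,\ 1+2u-2u^2,\ u^2\big)^T,
\end{align*}
and let the others be zero. These are the quadratic B-splines. They reproduce
polynomials of degree $\upsilon=2$. Write
$d_J(g)=\min_\theta\|g-a_J^T\theta\|_\infty$. We use the Jackson inequality
$d_J(g)\lesssim J^{-3}\|g'''\|_\infty$ for $g\in C^3[0,1]$
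\cite[Chapter XII, Theorem 6]{dB}. Take $X_i=i/n$ and any admissible
$j_{\max}$.

\begin{lemma}\label{lem:spline}
This basis satisfies (A1), (A4) and the conditions on $A^TA$ in (A2), with
$\lambda_J=n/J$, $l_J=1$ and $\|a_J(x)\|\asymp1$. Also
$\|\theta\|_\infty\lesssim\|a_J^T\theta\|_\infty$, and $|\beta_J|\asymp J$ for
every prior satisfying (A2).
\end{lemma}

\subsection{A counterexample}
Put $h(J)=(\log\log J)^2/(J^2\log J)$ for $J\geq16$, and $h(J)=h(16)$ for
smaller $J$. On $[16,\infty)$ the function $h$ decreases and $J^3h(J)$
increases. Let $\cG=\cF$ be the unit ball of the Banach space of continuous
functions with finite norm
\begin{align*}
\|g\|_{\cG}=\|g\|_\infty+\sup_{J\geq3}d_J(g)/h(J).
\end{align*}

\begin{theorem}\label{th:counter}
In this setting, take any prior satisfying (A2). Then (A1)--(A4), (C1) with
$\kappa=1$, (C2), and (C3$_p$) for every $p<1/2$ all hold. Nevertheless,
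\begin{align*}
\inf_{f_0\in\cG}P_0\big(f_0\in\cC_n(1)\big)\to0.
\end{align*}
\end{theorem}

The prior with $\eta=0$ and $\Omega^{-1}=A^TA/\lambda_J$ satisfies (A2). For
this prior $MA^TAM$ is a multiple of $M$, so that $\beta_{0,J}=\beta_J$. We
also have $\lambda_J\geq l_J^2$. Thus every hypothesis of
\cite[Theorem 4.2]{YV} holds, and its conclusion fails. The theorem also shows
that the exponent in Theorem \ref{th:cover}(ii) cannot be lowered.

In this example the rule selects the smallest candidate. The third condition
itself forces this whenever $h(J)/\rho_J$ changes by a bounded factor from one
candidate to the next, as the proof of Corollary \ref{cor:power}(a) shows.

\subsection{H\"older classes and self-similar functions}
Return to a general basis, with $d_J$ defined as above, and suppose that
\begin{align}\label{eq:power}
h(J)=J^{-\alpha},\qquad\inf_x\|a_J(x)\|\asymp l_J\gtrsim1,\qquad
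\lambda_J\asymp nl_J^2/J.
\end{align}
This is the scaling of B-splines on a H\"older ball in \cite[Section 5]{YV}.

\begin{corollary}\label{cor:power}
Assume \eqref{eq:power} and (C2), and let $\cG\cap\cF$ be nonempty.
\begin{enumerate}
\item[(a)] If (C1) and (C3$_{-1/2}$) hold, then $\alpha>\upsilon$ and
\eqref{eq:claim} holds.
\item[(b)] If (C1) holds, then
$\inf_{f_0\in\cG\cap\cF}P_0(f_0\in\cC_n(L))\to1$ for a large enough constant
$L$. If also $|\beta_J|\lesssim J$ and $\alpha\leq\upsilon$, the radius of this
band is $O((\log n/n)^{\alpha/(2\alpha+1)})$ on $\cE_n$.
\item[(c)] Let $|\beta_J|\lesssim J$ and $\alpha<\upsilon$. Suppose
$f_0\in\cG$ is self-similar, in the sense that
$d_J(f_0)\geq\delta J^{-\alpha}$ for some $\delta>0$ and all large $J$. If
$\tau$ is large enough, depending on $\delta$, then $P_0(f_0\in\cC_n(1))\to0$.
\end{enumerate}
\end{corollary}

By (a), the third condition fails in the range $\alpha\leq\upsilon$ where
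\cite{YV} apply it. Their verification uses $\sqrt{\hj/n}\asymp\hj^{-\alpha}$,
which omits a factor $\sqrt{\log n}$. Part (b) recovers an adaptive band by
inflation, and (c) shows that inflation cannot be dropped when $\tau$ is large.
For the quadratic splines above, $f_0(x)=x^\alpha$ with $0<\alpha<1$ is
self-similar, as one sees by rescaling the first cell.

\section{Proofs}\label{sec:proof}
Lemma \ref{lem:band}, applied to $M^{-1}$, gives
\begin{align}\label{eq:M}
\|Mz\|_\infty\lesssim\|z\|_\infty/\lambda_J,\qquad z\in\mathbb{R}^J.
\end{align}
Let $F_0=(f_0(X_1),\dotsc,f_0(X_n))^T$.

\begin{proof}[Proof of Proposition \ref{prop:event}]
With $\theta_0$ from (A3),
\begin{align*}
B_J=(a_J^T\theta_0-f_0)
+a_J^TM\{A^T(F_0-A\theta_0)+\Omega^{-1}(\eta-\theta_0)\}.
\end{align*}
By (A2)--(A4), the vector in braces has entries
$\lesssim(\lambda_J/l_J)\|f_0\|_{\cG}h(J)+1$. Now \eqref{eq:M} gives
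\eqref{eq:bias}.

Let $Q_J$ be the projection onto the orthogonal complement of the span of $F_0$
and the columns of $A$. Its rank is at least $n-J-1$. Put
$\delta_n=(j_{\max}+1)/n+\sqrt{8\log n/n}$. Let $\cE_n$ be the event that, for
all $J\in\cJ$ and $k\leq J$,
\begin{align*}
\zeta_{J,k}^2\leq6\sigma_0^2M_{kk}\log n,\qquad
\|Q_J\varepsilon\|^2\geq n\sigma_0^2(1-\delta_n),\qquad
\|\varepsilon\|\leq\sigma_0(\sqrt n+\sqrt{2\log n}).
\end{align*}
By \eqref{eq:split} and (F1), these inequalities fail with probabilities at
most $n^{-3}$, $n^{-2}$ and $n^{-1}$. There are at most $n^2$, $n$ and $1$ of
them, so $P_0(\cE_n)\geq1-3/n$.

The first inequality gives (a). Part (c) follows from (a), \eqref{eq:bias} and
$|a_J^T\zeta_J|\leq l_J\|\zeta_J\|_\infty$. For (b), completing the square
gives
\begin{align*}
n\hs_J^2=\min_\theta\big\{\|Y-A\theta\|^2
+(\theta-\eta)^T\Omega^{-1}(\theta-\eta)\big\}.
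\end{align*}
The lower bound follows from $\|Y-A\theta\|\geq\|Q_J\varepsilon\|$. The choice
$\theta=\theta_0$ gives
$\sqrt n\,\hs_J\leq\|\varepsilon\|+O(\sqrt n\,h(J)+\sqrt J)$, which is the
upper bound because $\log n\lesssim J$. In particular
$\sigma_0/2\leq\hs_J\leq2\sigma_0$ for large $n$.

For (d), put $\tau_0=8K/\sigma_0$ and $T=\tau/\tau_0\geq1$. If
$\|f_0\|_{\cG}h(J)\leq T\rho_J$, then (c) and the monotonicity of $h$ and
$\rho$ give, for all $i>J$,
\begin{align*}
\|\tf_J-\tf_i\|_\infty\leq2K(1+T)\rho_i\leq4KT\rho_i
=\tfrac12\tau\sigma_0\rho_i\leq\tau\hs_i\rho_i.&\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
On $\cE_n$ we have $\hj\leq\js$. The definition of $\hj$ and part (c) then give
$\|\tf_{\hj}-f_0\|_\infty\leq(2\tau\sigma_0+2K)\rho_{\js}$. With posterior
probability at least $1-1/n$, every $\theta_k$ is within
$2\hs_{\hj}\sqrt{M_{kk}\log n}$ of its posterior mean. In that case
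$\|f-\tf_{\hj}\|_\infty\lesssim\rho_{\hj}\leq\rho_{\js}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Let $Z(x)=\beta(x)^T\xi$. Let $g$ be a smooth nondecreasing function that
equals $0$ on $(-\infty,t]$ and $1$ on $[t+\epsilon,\infty)$. Then
\begin{align*}
\mathbf{1}\Big\{\sup_xZ(x)\geq t+\epsilon\Big\}
\leq g(Z(0))+\int_0^1g'(Z(x))\,Z'(x)_+\,dx.
\end{align*}
Since $\beta^T\beta'=0$, the variables $Z(x)$ and $Z'(x)$ are independent. Also
$\E Z'(x)_+=\|\beta'(x)\|/\sqrt{2\pi}$, and
$\E g'(Z(x))\leq e^{-t^2/2}/\sqrt{2\pi}$ because $g'$ is a probability density
on $[t,\infty)$. The right side therefore has mean at most
$\oP(t)+|\beta|e^{-t^2/2}/(2\pi)$. Let $\epsilon\downarrow0$ and add the same
bound for $-Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pin}]
Since $\|a_J(x)\|\leq l_J$, we have
\begin{align}\label{eq:key}
(\log J)^pb_J\geq b_J/\sqrt{\log J}\geq h(J)/\rho_J.
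\end{align}
For $J<\js$ the right side exceeds $1/R$, by the definition of $\js$. Thus
(C3$_p$) with $\epsilon=1/R$ gives $P_0(\js/\kappa\leq\hj<\js)\to0$. With (C1)
and Proposition \ref{prop:event}(d), this proves $P_0(\hj=\js)\to1$. On that
event the variable in (C3$_p$) equals the nonrandom number
$(\log\js)^pb_{\js}$, which must therefore tend to $0$. The last claim follows
from \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cover}]
All limits are uniform over $\cG\cap\cF$. Write $j=\js$, $w=w_j$ and $b=b_j$.
By \eqref{eq:w} and (C2), $w\gtrsim\sqrt{\log n}$. By Lemma \ref{lem:pin},
$b=o(w)$ and the event $\cE_n'=\cE_n\cap\{\hj=j\}$ has probability tending to
one. Put
\begin{align*}
S=\sup_x\frac{|a_j(x)^T\zeta_j|}{\sigma_0s_j(x)}.
\end{align*}
The event $S\leq t$ says that $\zeta_j$ lies in a closed symmetric convex set.
By \eqref{eq:split} and (F2), replacing $\zeta_j$ by $\sigma_0M^{1/2}\xi$ with
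$\xi\sim\mathrm{N}(0,I)$ can only lower its probability. Lemma \ref{lem:tail}
and \eqref{eq:w} then give
\begin{align}\label{eq:S}
P_0(S>t)\leq\gamma e^{(w^2-t^2)/2}+2\oP(t),\qquad t\geq0.
\end{align}
Suppose that $\cE_n'$ occurs and $f_0\notin\cC_n(L)$. By \eqref{eq:split},
\eqref{eq:b} and Proposition \ref{prop:event}(b),
\begin{align*}
S>t_n:=L(1-\delta_n)w-K_1b
\end{align*}
for a constant $K_1$. Note that $t_n/w\to L$.

(i) If $L>1$, the right side of \eqref{eq:S} at $t=t_n$ tends to $0$.

(ii) Let $L=1$. By (A1),
$|a_j^T\zeta_j|\leq\sqrt m\,\|a_j\|\,\|\zeta_j\|_\infty$, so that
$S\lesssim\sqrt{\log n}$ on $\cE_n$. Hence the band can miss $f_0$ on $\cE_n'$
only if $w\lesssim\sqrt{\log n}$. In that case Lemma \ref{lem:pin} with $p=1/2$
gives
\begin{align*}
(w^2-t_n^2)/2\leq w(w-t_n)=\delta_nw^2+K_1wb\to0,
\end{align*}
and \eqref{eq:S} yields $P_0(S>t_n)\leq\gamma+o(1)$.
\end{proof}

This completes the proof of the coverage theorem. The remaining proofs concern
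Section \ref{sec:spline}.

\begin{proof}[Proof of Lemma \ref{lem:spline}]
The values and first derivatives of $a_J$ match at the knots. The three entries
of $v$ are nonnegative and sum to one. This gives (A1), bandedness, $l_J=1$ and
$\|a_J(x)\|\asymp1$. The entries are linearly independent functions of $u$,
which gives $\|\theta\|_\infty\lesssim\|a_J^T\theta\|_\infty$ and shows that
$\int_0^1vv^T$ is positive definite.

In each cell the design points are spaced $N/n\to0$ apart in the variable $u$.
By Riemann approximation, uniformly over the cells,
\begin{align*}
\theta^TA^TA\theta\asymp
\frac nN\sum_{k=1}^N(\theta_k^2+\theta_{k+1}^2+\theta_{k+2}^2)
\asymp\frac nJ\|\theta\|^2.
\end{align*}
Now (A4) follows from Remark \ref{rem:A4}. Finally, since all eigenvalues of
$M$ have the same order,
\begin{align*}
\|\beta_J'\|=\min_t\frac{\|M^{1/2}(a_J'-ta_J)\|}{\|M^{1/2}a_J\|}
\asymp N\min_t\|v'(u)-tv(u)\|.
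\end{align*}
The vector $v'(u)=(u-1,1-2u,u)^T$ is nonzero and its entries sum to zero, so it
is never a multiple of $v(u)$. By compactness the last minimum is $\asymp1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
\textit{The hypotheses.} A best approximation to $g\in\cG$ has supremum norm at
most $2$. Lemma \ref{lem:spline} therefore gives (A1)--(A4) and (C2). Let
$j=\min\cJ$, $N=j-2$, $w=w_j$ and $b=b_j$. Since $n\asymp j^5\log j$,
\begin{align*}
\lambda_j\asymp j^4\log j,\qquad\rho_j\asymp j^{-2},\qquad
w\asymp\sqrt{\log n},\qquad
b\asymp\sqrt{\lambda_j}\,h(j)\asymp\frac{(\log\log n)^2}{\sqrt{\log n}}.
\end{align*}
As $h(j)=o(\rho_j)$, we have $\js=j$ for all $f_0\in\cG$ when $n$ is large.
This gives (C1) with $\kappa=1$ and (C3$_p$) for $p<1/2$. Also $\hj=j$ on
$\cE_n$.

\textit{A function that the splines do not see.} Let
$\psi(u)=4\cos4\pi u-\cos2\pi u$. Direct integration gives
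$\int_0^1u^r\psi(u)du=0$ for $r=0,1,2$. Take as the truth
\begin{align*}
f_0(x)=c\,h(j)\,\psi(Nx).
\end{align*}
For $J\leq j$ we have $d_J(f_0)\leq\|f_0\|_\infty\leq5c\,h(J)$. For $J>j$,
Jackson's inequality gives $d_J(f_0)\lesssim c\,h(j)(j/J)^3\leq c\,h(J)$. Hence
$f_0\in\cG$ for a small fixed $c>0$.

Each $a_k$ is quadratic on each cell, so $\int_0^1a_kf_0=0$. Comparing a
Riemann sum with this integral gives
\begin{align*}
\Big|\sum_{i=1}^na_k(i/n)f_0(i/n)\Big|\leq\|(a_kf_0)'\|_\infty
\lesssim Nh(j)\lesssim1.
\end{align*}
By \eqref{eq:M}, $\|\E_0\tf_j\|_\infty\lesssim1/\lambda_j=o(h(j))$. At every
knot $f_0$ equals $3c\,h(j)$, and so $B_j\leq-2c\,h(j)$ there.

\textit{Nearly independent errors.} Let $D=\lceil\log^2n\rceil$ and
$V=\lfloor N/D\rfloor$. At the knots $x_\nu=\nu D/N$, $1\leq\nu\leq V$, put
\begin{align*}
U_\nu=-\frac{a_j(x_\nu)^T\zeta_j}{\sigma_0s_j(x_\nu)},\qquad
Z_\nu=\frac{U_\nu}{\sqrt{\mathrm{Var}_0U_\nu}}.
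\end{align*}
By \eqref{eq:split},
\begin{align*}
\mathrm{Cov}_0(U_\mu,U_\nu)=
\frac{a_j(x_\mu)^TMa_j(x_\nu)}{s_j(x_\mu)s_j(x_\nu)}+O(1/\lambda_j),
\qquad1/\lambda_j\lesssim n^{-4/5}.
\end{align*}
The fraction equals $1$ if $\mu=\nu$. Otherwise Lemma \ref{lem:band} bounds it
by a multiple of $q^{(D-1)/m}=o(1/n)$. Thus the $Z_\nu$ have correlations at
most $n^{-1/2}$.

Suppose that $\cE_n$ occurs and $f_0\in\cC_n(1)$. Then
$U_\nu\leq w\hs_j/\sigma_0-2c\,h(j)/(\sigma_0s_j(x_\nu))$ for all $\nu$. Here
$h(j)/s_j(x_\nu)\asymp b$, and $\hs_j/\sigma_0\leq1+O(n^{-1/3})$ by Proposition
\ref{prop:event}(b). Errors of polynomial order are negligible compared with
$b$. So there is a constant $c_1>0$ such that, for large $n$,
\begin{align}\label{eq:max}
\max_\nu Z_\nu\leq w-3c_1b.
\end{align}

\textit{This event is unlikely.} Apply (F3) with
$Z'_\nu=(1-n^{-1/2})^{1/2}\xi_\nu+n^{-1/4}\xi_0$, where $\xi_0,\dotsc,\xi_V$
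are independent standard normal variables. Put $t=w-2c_1b$. If
$|\xi_0|\leq n^{1/8}$ and $\max_\nu Z'_\nu\leq w-3c_1b$, then $\xi_\nu\leq t$
for all $\nu\geq1$. Hence \eqref{eq:max} has probability at most
$\exp\{-V\oP(t)\}+o(1)$. By \eqref{eq:w}, $e^{-w^2/2}\gtrsim1/j$. Since
$b=o(w)$, we have $t^2/2\leq w^2/2-c_1wb$. Therefore
\begin{align*}
V\oP(t)\gtrsim\frac{j}{\log^2n}\cdot\frac{e^{c_1wb}}{j\sqrt{\log n}}
=\frac{e^{c_1wb}}{(\log n)^{5/2}}\to\infty,
\end{align*}
because $wb\asymp(\log\log n)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Put $r(J)=h(J)/\rho_J$. Under \eqref{eq:power},
\begin{gather*}
\rho_J\asymp\sqrt{J\log n/n},\qquad s_J(x)\asymp\sqrt{J/n},\qquad
b_J\lesssim\sqrt{J/n}+r(J)\sqrt{\log n},\\
r(J)\asymp j_{\min}^{\upsilon+1/2}J^{-\alpha-1/2}.
\end{gather*}
By \eqref{eq:w}, the radius of $\cC_n(1)$ on $\cE_n$ is $\gtrsim\rho_{\hj}$. It
is $\asymp\rho_{\hj}$ if $|\beta_J|\lesssim J$.

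(a) Lemma \ref{lem:pin} gives $r(\js)\to0$, whereas $r(J)>1/R$ for $J<\js$. As
$r(J-1)\asymp r(J)$, this forces $\js=\min\cJ$ for large $n$. Then
$r(\js)\asymp j_{\min}^{\upsilon-\alpha}$, so $\alpha>\upsilon$ and $b_{\js}$
decays like a power of $n$. Since $P_0(\hj=\js)\to1$, condition (C3$_{1/2}$)
holds and Theorem \ref{th:cover}(ii) applies.

(b) On $\cE_n\cap\{\hj\geq\js/\kappa\}$ we have
$\|f_0\|_{\cG}h(\hj)\lesssim\rho_{\js}\lesssim\rho_{\hj}$. Proposition
\ref{prop:event}(c) gives $\|\tf_{\hj}-f_0\|_\infty\lesssim\rho_{\hj}$, so a
large $L$ ensures coverage. For the radius, note that either $\js=\min\cJ$ or
$r(\js-1)>1/R$. When $\alpha\leq\upsilon$, both cases give
$\hj\leq\js\lesssim(n/\log n)^{1/(2\alpha+1)}$ on $\cE_n$.

(c) Work on $\cE_n$. If $\hj>\min\cJ$, Proposition \ref{prop:event}(d) gives
$Rr(\hj-1)>\tau/\tau_0$. If $\hj=\min\cJ$, then
$r(\hj)\asymp j_{\min}^{\upsilon-\alpha}\to\infty$. In both cases
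$r(\hj)\gtrsim\tau$ for large $n$, and so
\begin{align*}
\|\tf_{\hj}-f_0\|_\infty\geq d_{\hj}(f_0)\geq\delta h(\hj)
\gtrsim\delta\tau\rho_{\hj}.
\end{align*}
For large $\tau$ this exceeds the radius everywhere on $[0,1]$.
\end{proof}

\section{Appendix}
\begin{lemma}\label{lem:band}
Let $H$ be symmetric and $m$-banded, with eigenvalues in $[c\lambda,C\lambda]$
for some $0<c<C$. With $q=1-c/C$,
\begin{align*}
|(H^{-1})_{kl}|\leq(c\lambda)^{-1}q^{|k-l|/m}.
\end{align*}
In particular, the absolute row sums of $H^{-1}$ are at most $C'/\lambda$,
where $C'$ depends only on $c$, $C$ and $m$.
\end{lemma}

\begin{proof}
The matrix $T=I-H/(C\lambda)$ is $m$-banded and has spectral norm at most $q$.
Thus $|(T^r)_{kl}|\leq q^r$, and $(T^r)_{kl}=0$ for $r<|k-l|/m$. Now sum the
series $H^{-1}=(C\lambda)^{-1}\sum_{r\geq0}T^r$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{And} Anderson, T. W. (1955). The integral of a symmetric unimodal
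function over a symmetric convex set and some probability inequalities.
\emph{Proc. Amer. Math. Soc.} 6, 170--176.
\bibitem{dB} de Boor, C. (2001). \emph{A Practical Guide to Splines}, revised
edition. Springer.
\bibitem{Bull} Bull, A. D. (2012). Honest adaptive confidence bands and
self-similar functions. \emph{Electron. J. Stat.} 6, 1490--1516.
\bibitem{CCK} Chernozhukov, V., Chetverikov, D. and Kato, K. (2014).
Anti-concentration and honest, adaptive confidence bands.
\emph{Ann. Statist.} 42, 1787--1818.
\bibitem{Dav} Davies, R. B. (1977). Hypothesis testing when a nuisance
parameter is present only under the alternative. \emph{Biometrika} 64,
247--254.
\bibitem{DMS} Demko, S., Moss, W. F. and Smith, P. W. (1984). Decay rates for
inverses of band matrices. \emph{Math. Comp.} 43, 491--499.
\bibitem{GN} Gin\'e, E. and Nickl, R. (2010). Confidence bands in density
estimation. \emph{Ann. Statist.} 38, 1122--1170.
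\bibitem{Hot} Hotelling, H. (1939). Tubes and spheres in $n$-spaces, and a
class of statistical problems. \emph{Amer. J. Math.} 61, 440--460.
\bibitem{JS} Johnstone, I. and Siegmund, D. (1989). On Hotelling's formula for
the volume of tubes and Naiman's inequality. \emph{Ann. Statist.} 17, 184--194.
\bibitem{KKC} Krivobokova, T., Kneib, T. and Claeskens, G. (2010). Simultaneous
confidence bands for penalized spline estimators.
\emph{J. Amer. Statist. Assoc.} 105, 852--863.
\bibitem{LM} Laurent, B. and Massart, P. (2000). Adaptive estimation of a
quadratic functional by model selection. \emph{Ann. Statist.} 28, 1302--1338.
\bibitem{Lep} Lepski, O. V. (1990). On a problem of adaptive estimation in
Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.
\bibitem{Nai} Naiman, D. Q. (1986). Conservative confidence bands in
curvilinear regression. \emph{Ann. Statist.} 14, 896--906.
\bibitem{Sle} Slepian, D. (1962). The one-sided barrier problem for Gaussian
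noise. \emph{Bell System Tech. J.} 41, 463--501.
\bibitem{SVZ} Szab\'o, B., van der Vaart, A. W. and van Zanten, J. H. (2015).
Frequentist coverage of adaptive nonparametric Bayesian credible sets.
\emph{Ann. Statist.} 43, 1391--1428.
\bibitem{YG} Yoo, W. W. and Ghosal, S. (2016). Supremum norm posterior
contraction and credible sets for nonparametric multivariate regression.
\emph{Ann. Statist.} 44, 1069--1102.
\bibitem{YV} Yoo, W. W. and van der Vaart, A. W. (2017). The Bayes Lepski's
method and credible bands through volume of tubular neighborhoods.
arXiv:1711.06926.
\end{thebibliography}
\end{document}
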